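\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CI}{\mathcal{C}^{\infty}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\dm}{d_{\max}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sto}{\v{S}\v{t}ov\'{\i}\v{c}ek}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Aharonov--Bohm resolvent estimates]{A short proof of resolvent estimates for the Aharonov--Bohm Hamiltonian with several solenoids}
\author{Claude}
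\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang proved that the cutoff resolvent of the Aharonov--Bohm Hamiltonian with finitely many solenoids, no three on a line, continues to a logarithmic region below the real axis and obeys non-trapping bounds there. We give an elementary proof. The Green function is a finite sum of Sommerfeld integrals whose amplitudes come from one Neumann series, and the maximum principle turns a crude bound for this sum into the required one. The argument also yields a slightly larger region.
\end{abstract}

\maketitle

\section{Introduction}

Let $S\subset\RR^2$ be a finite set of solenoids, \emph{no three of which lie on a line}, with fluxes $\alpha_s\in\RR\setminus\ZZ$. This paper concerns the Friedrichs realization of
\begin{equation}
P=(-i\nabla-\vec A)^2\ \text{ on } X=\RR^2\setminus S,\qquad \vec A(x)=-\sum_{s\in S}\alpha_s\nabla\arg(x-s).
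\end{equation}
We write $R(\lambda)=(P-\lambda^2)^{-1}$ for $\im\lambda>0$, $\dom^j$ for the domain of $P^{j/2}$, and $\dm$ for the largest distance between two solenoids.\footnote{If there is only one solenoid, everything below holds with any positive number in place of $\dm$.} For $M\geq1$ put
\[
\Omega_M=\Big\{\lambda\in\mathbb{C}:\ \re\lambda>M,\ \ \im\lambda>-\frac{1}{2\dm}\log\frac{\re\lambda}{M}\Big\}.
\]

We prove the following result.

\begin{theorem}\label{thm_main}
There is $M\geq1$ such that, for every $\chi\in\CI_c(\RR^2)$, the operator $\chi R(\lambda)\chi$ has an analytic continuation from the upper half-plane to $\Omega_M$. For some $C,T>0$ depending on $\chi$,
\begin{equation}\label{main_est}
\|\chi R(\lambda)\chi\|_{L^2\to\dom^j}\leq C|\lambda|^{j-1}e^{T|\im\lambda|},\qquad \lambda\in\Omega_M,\quad j=0,1.
\end{equation}
\end{theorem}

It contains the main theorem of Yang's paper \cite{Yres}.

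\begin{corollary}[{\cite[Theorem 1.1]{Yres}}]\label{cor_yang}
For every $\epsilon>0$ there is $M'>0$ such that the continuation and the estimates \eqref{main_est} hold in
\[
\Big\{\re\lambda>M',\ \ \im\lambda>-\Big(\frac1{2\dm}-\epsilon\Big)\log|\lambda|\Big\}.
\]
\end{corollary}

\begin{remark}
The shape of $\Omega_M$ comes from the single inequality \eqref{contraction}: a wave that is diffracted once and then travels a distance $\ell\leq\dm$ is multiplied by at most $C(\re\lambda)^{-1/2}e^{-\ell\im\lambda}$. The coefficient $1/(2\dm)$ cannot be increased; see \cite[Corollary 7.2]{Ytrace} and \cite[Corollary 1.2]{Yres}.
\end{remark}

The proof in \cite{Yres} goes through the wave equation. It uses the description of diffracted waves by Fourier integral operators from \cite{Ydiff,Ytrace} to show that the cutoff wave group gains half a derivative at each diffraction. It then applies Vainberg's parametrix, as refined by Baskin--Wunsch \cite{BW} and Galkowski \cite{Gal}, together with a magnetic black-box theory and local decay for one solenoid. We know of no other proof for an arbitrary number of solenoids. The recent Strichartz estimates of Yang--Zhang \cite{YZ} take their high energy input from \cite{Yres}. Resonances of two widely separated solenoids were located by Alexandrova--Tamura \cite{AT11,AT14}, and Tamura \cite{Tam} treated three. For cone points, Hillairet--Wunsch \cite{HW} described the resonances along the corresponding logarithmic curve.

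Our proof is stationary and joins two older ideas. The first is to build the exact Green function from a direct wave and diffracted waves, whose jumps across shadow lines cancel. This goes back to Sommerfeld \cite{Som}. For several solenoids it is due to \Sto{} \cite{Sto}, who obtained an infinite sum over broken paths; see Koc\'abov\'a--\Sto{} \cite{KS} for the cancellation of jumps, and also \cite{GS,HT}. Expanding our Neumann series gives a sum of that kind. We place all the integrals on the classical steepest descent contour, where convergence below the real axis can be read off directly. The second idea is to improve a polynomial resolvent bound by the maximum principle, as in Tang--Zworski \cite{TZ} and Burq \cite{Burq}; see also Ingremeau \cite{Ing}. In a region of logarithmic depth this gives the factor $|\lambda|^{-1}$ with no loss, so it is enough to estimate the Green function by absolute values.

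As a result we need no microlocal analysis, wave propagator, Fredholm theory or prior meromorphic continuation. None of the works above is used in the proof. Besides textbook analysis, we quote only the integral formula \eqref{hankel} for the free Green function.

Section \ref{sec_prelim} fixes the domains and the geometric notation. Section \ref{sec_one} treats one diffraction. Section \ref{sec_green} constructs and continues the Green function, and Section \ref{sec_est} proves Theorem \ref{thm_main} and Corollary \ref{cor_yang}.

\subsection*{Further questions}
If three solenoids are collinear, the operator \eqref{K} is needed at $\theta=0$, where it becomes a singular integral. It is natural to ask whether the construction extends to that case. One may also hope to locate the deeper strings of resonances predicted in \cite{Yres} through the operator $Q(\lambda)$ of Section \ref{sec_green}. We do not pursue either question.

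\section{Preliminaries}\label{sec_prelim}

In this section we give a criterion for membership in the domain of $P$ and introduce the magnetic phase factors. Throughout the paper, constants $C,c>0$ may depend on the solenoids, the fluxes and the cutoffs, but on nothing else unless indicated.

\subsection{The operator and its domain}
Let $\nabla_A=\nabla-i\vec A$. The form domain $\dom^1$ is the completion of $\CI_c(X)$ in the norm $(\|v\|^2+\|\nabla_Av\|^2)^{1/2}$. The domain of $P$ is $\dom^2=\{v\in\dom^1:Pv\in L^2\}$, with $Pv$ taken in distributions on $X$. The map $P+1$ is an isomorphism from $\dom^1$ onto its dual $\dom^{-1}$.

Multiplication by $e^{i\arg(x-s)}$ is unitary, preserves $\CI_c(X)$, commutes with $\chi$, and shifts $\alpha_s$ by one. We therefore assume from now on that
\[
0<\alpha_s<1\quad\text{for all } s\in S.
\]

\begin{lemma}\label{lem_domain}
If $v\in\CI(X)$ is bounded and $v,Pv\in L^2$, then $v\in\dom^2$.
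\end{lemma}

\begin{proof}
Take $\psi\in\CI_c(\RR;[0,1])$ with $\psi(0)=1$ and let $\eta_k(x)=\prod_{s\in S}\psi(k^{-1}\log|x-s|)$. Then $\eta_k\in\CI_c(X)$, $\eta_k\to1$ pointwise on $X$, and $\|\nabla\eta_k\|^2=O(1/k)$. For real $\eta\in\CI_c(X)$, integration by parts gives
\[
\|\nabla_A(\eta v)\|^2=\re\la Pv,\eta^2v\ra+\|v\nabla\eta\|^2 .
\]
With $\eta=\eta_k-\eta_l$ this shows that $\eta_kv$ is a Cauchy sequence in $\dom^1$. Its limit is $v$.
\end{proof}

\subsection{Shadow rays and phases}
For $q\in S$ and any point $p\neq q$, the \emph{shadow ray} of $q$ seen from $p$ is
\[
L_{pq}=\{q+t(q-p):t\geq0\}.
\]
For $x\notin L_{pq}$ let $\theta_{pq}(x)\in(0,2\pi)$ be the counterclockwise angle from $q-p$ to $x-q$. Thus $\theta_{pq}(x)-\pi$ is the increment of $\arg(\,\cdot-q)$ along the segment from $p$ to $x$. When no solenoid lies strictly between $p$ and $x$, set
\[
\tau(p,x)=\prod_{s\in S\setminus\{p,x\}}e^{i\alpha_s(\pi-\theta_{ps}(x))}.
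\]
Then $|\tau|=1$ and $\tau(p,p)=1$. We put $\alpha_p=0$ if $p\notin S$, and record two properties of $\tau$.

First, on a disc in $X$ that meets no ray $L_{ps}$, the function $E(x)=\tau(p,x)e^{-i\alpha_p\arg(x-p)}$ satisfies $\nabla_AE=0$ for any branch of the argument. On such a disc, therefore,
\begin{equation}\label{gauge}
(P-\lambda^2)(Ev)=E\,(-\Delta-\lambda^2)v .
\end{equation}

Second, suppose that the line through $p$ and $q$ contains no further solenoid. Let $x\notin L_{pq}$ be close to a point of $L_{pq}\setminus\{q\}$, and let $\varphi$ be the small signed angle from $q-p$ to $x-p$. Then
\begin{equation}\label{cocycle}
\tau(p,x)\,e^{-i\alpha_p\varphi}=\tau(p,q)\,\tau(q,x)\,e^{i\alpha_q(\pi-\theta_{pq}(x))}.
\end{equation}
Indeed, a solenoid $s\neq p,q$ lies outside the thin triangle $pqx$, so the increments of $\arg(\,\cdot-s)$ along $pq$ and $qx$ add up to the increment along $px$. The factor belonging to $q$ is the same on both sides. If $p\in S$, so is the factor belonging to $p$, because $\theta_{qp}(x)=\pi+\varphi$.

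\section{Diffraction by one solenoid}\label{sec_one}

In this section we define the operator that takes the amplitude of an incident wave to that of the diffracted wave. We assume $\re\lambda>0$.

\subsection{Sommerfeld integrals}
Let $\Gamma$ be the contour
\[
z(t)=\arctan(\sinh t)-it,\qquad t\in\RR,
\]
which runs downward from $-\frac\pi2+i\infty$ to $\frac\pi2-i\infty$. It is the graph of a $1$-Lipschitz function over the imaginary axis. We write $\|\cdot\|_1$ and $\|\cdot\|_\infty$ for the norms of $L^1(\Gamma,|dz|)$ and $L^\infty(\Gamma)$. Since $\cos z(t)=1+i\sinh t\tanh t$ and $\sinh t\tanh t\geq\cosh t-1\geq t^2/2$, we have for $r>0$
\begin{equation}\label{gauss}
\|e^{i\lambda r\cos z}\|_\infty\leq e^{-r\im\lambda},\qquad
\|e^{i\lambda r\cos z}\|_1\leq C(r\re\lambda)^{-1/2}e^{-r\im\lambda}.
\end{equation}
The outgoing fundamental solution of $-\Delta-\lambda^2$ in the plane is
\begin{equation}\label{hankel}
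\frac i4H^{(1)}_0(\lambda r)=\frac{i}{4\pi}\int_\Gamma e^{i\lambda r\cos z}\,dz .
\end{equation}
This is \cite[10.9.18]{DLMF}, with $i(z+\frac\pi2)$ as the variable of integration there.

Let $\Gamma_\delta=\Gamma+(-\delta,\delta)$. For real $\sigma$ we have $i\lambda\cos(z(t)+\sigma)\sim-\frac12\lambda e^{\pm i\sigma}e^{|t|}$ as $t\to\pm\infty$. So if $\delta<\frac\pi2-|\arg\lambda|$, then $e^{i\lambda r\cos z}$ decays doubly exponentially at both ends of $\Gamma_\delta$, locally uniformly in $r>0$. Call a function $a$ \emph{admissible} if it is bounded and holomorphic on some $\Gamma_\delta$. For admissible $a$ and small real $\sigma$, Cauchy's theorem gives
\begin{equation}\label{plane}
\int_\Gamma e^{i\lambda r\cos z}a(z+\sigma)\,dz=\int_\Gamma e^{i\lambda r\cos(z-\sigma)}a(z)\,dz .
\end{equation}
In polar coordinates $(r,\sigma)$ the right side is a superposition of plane waves, and we may differentiate under the integral. Hence \eqref{plane} is smooth and is annihilated by $\Delta+\lambda^2$.

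\subsection{The diffraction operator}
Fix $q\in S$ and write $\alpha=\alpha_q$. For real $\theta$ let $m(\theta)=\dist(\theta,2\pi\ZZ)$. When $m(\theta)>0$ and $h\in L^1(\Gamma)$, define
\begin{equation}\label{K}
K_q(\theta)h(z)=\frac{\sin\pi\alpha}{\pi i}\int_\Gamma\frac{e^{i\alpha(z-w)}}{1-e^{i(\theta+z-w)}}\,h(w)\,dw .
\end{equation}
This is $2\pi$-periodic in $\theta$ and does not depend on $\lambda$.

\begin{lemma}\label{lem_K}
We have
\begin{equation}\label{K_bounds}
\|K_q(\theta)h\|_\infty\leq Cm(\theta)^{-1}\|h\|_1,\qquad
\|K_q(\theta)h\|_1\leq Cm(\theta)^{-1/4}\|h\|_1 .
\end{equation}
Moreover, $K_q(\theta)h$ is admissible, and for $|\sigma|<m(\theta)/2$
\begin{equation}\label{shift}
K_q(\theta+\sigma)h(z)=e^{-i\alpha\sigma}K_q(\theta)h(z+\sigma).
\end{equation}
\end{lemma}

\begin{proof}
The function $k(\zeta)=e^{i\alpha\zeta}/(1-e^{i\zeta})$ has simple poles on $2\pi\ZZ$. Its modulus is $2\pi$-periodic and, since $0<\alpha<1$, decays exponentially as $\im\zeta\to\pm\infty$. Hence $|k(\zeta)|\leq Ce^{-c|\im\zeta|}/\dist(\zeta,2\pi\ZZ)$.

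Take $\zeta=\theta+z-w$ with $z,w\in\Gamma$, and put $u=|\im(z-w)|$ and $m=m(\theta)$. The Lipschitz property gives $|\re(z-w)|\leq u$, so $\dist(\zeta,2\pi\ZZ)\geq\max(u,m-u)\geq(m+u)/3$. The kernel in \eqref{K} is thus bounded by $Ce^{-cu}/(m+u)$. The first estimate follows, and so does the second because $m+u\geq m^{1/4}u^{3/4}$.

Replacing $z$ by $z+\sigma$ in the kernel of $K_q(\theta)$ gives $e^{i\alpha\sigma}$ times the kernel of $K_q(\theta+\sigma)$. So \eqref{K} defines a bounded holomorphic function on $\Gamma_{m/2}$, and \eqref{shift} holds.
\end{proof}

The next lemma says that the diffracted wave cancels the jump of the incident wave across the shadow ray.

\begin{lemma}\label{lem_jump}
Let $p\neq q$, let $a$ be admissible, and put $h(z)=e^{i\lambda|q-p|\cos z}a(z)$. Then
\begin{equation}\label{K_unif}
\sup_{0<\theta<2\pi}\|K_q(\theta)h\|_1<\infty .
\end{equation}
Write $\theta=\theta_{pq}(x)$, and let $\varphi$ be the signed angle from $q-p$ to $x-p$. Then, near each point of $L_{pq}\setminus\{q\}$, the function
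\begin{equation}\label{total}
e^{i\alpha(\pi-\theta)}\int_\Gamma e^{i\lambda|x-p|\cos z}a(z+\varphi)\,dz+\int_\Gamma e^{i\lambda|x-q|\cos z}K_q(\theta)h(z)\,dz
\end{equation}
extends smoothly across $L_{pq}$.
\end{lemma}

\begin{proof}
Choose $\delta<\pi/6$ so small that $h$ is holomorphic and decays doubly exponentially on $\Gamma_{3\delta}$. For $|\sigma|<\delta$ let $K^\pm(\sigma)h$ be the integral \eqref{K}, with $\theta=\sigma$, taken over $\Gamma\mp2\delta$. That is,
\begin{equation}\label{Kpm}
K^\pm(\sigma)h=e^{\pm2i\alpha\delta}K_q(\sigma\pm2\delta)\big[h(\,\cdot\mp2\delta)\big].
\end{equation}
For $z\in\Gamma$, the only pole of the integrand in $\Gamma_{3\delta}$ is $w=z+\sigma$. Hence $K^\pm(\sigma)h=K_q(\sigma)h$ when $\pm\sigma>0$. Together with \eqref{Kpm} and \eqref{K_bounds}, this proves \eqref{K_unif}. The residue theorem gives
\[
K^+(\sigma)h(z)-K^-(\sigma)h(z)=-2i\sin(\pi\alpha)\,e^{-i\alpha\sigma}h(z+\sigma),
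\]
which we rewrite as
\begin{equation}\label{residue}
e^{i\alpha(\pi-\sigma)}h(z+\sigma)+K^+(\sigma)h(z)=e^{i\alpha(-\pi-\sigma)}h(z+\sigma)+K^-(\sigma)h(z).
\end{equation}

Now let $\sigma$ be the small signed angle from $q-p$ to $x-q$. Then $\theta=\sigma$ if $\sigma>0$, and $\theta=\sigma+2\pi$ if $\sigma<0$. From $x-p=(q-p)+(x-q)$ we get
\[
|x-p|\cos(z-\varphi)=|q-p|\cos z+|x-q|\cos(z-\sigma).
\]
Using \eqref{plane} twice, we see that the first integral in \eqref{total} equals $\int_\Gamma e^{i\lambda|x-q|\cos z}h(z+\sigma)\,dz$. So \eqref{total} is the integral of $e^{i\lambda|x-q|\cos z}$ against the left side of \eqref{residue} when $\sigma>0$, and against the right side when $\sigma<0$. The two sides are equal, and the integral against either is smooth across $\sigma=0$ by \eqref{Kpm}, \eqref{shift} and \eqref{plane}.
\end{proof}

\section{The Green function and its analytic continuation}\label{sec_green}

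In this section we write down a kernel for $\lambda$ in a logarithmic region, bound it, and check that it is the kernel of $R(\lambda)$ when $\im\lambda>0$.

Let the source $y\in X$ lie on no line through two solenoids; this excludes only a null set. Then no three points of $S_y=S\cup\{y\}$ are collinear. To each pair $p\in S_y$, $q\in S\setminus\{p\}$ we attach the ray $L_{pq}$ and an unknown $h_{pq}\in L^1(\Gamma)$, the amplitude arriving at $q$ from $p$. For $x\neq y$ off these rays, set
\begin{gather}
a_y(x,z)=\frac i{4\pi},\qquad a_q(x,z)=\sum_{p\in S_y\setminus\{q\}}K_q(\theta_{pq}(x))h_{pq}(z)\quad(q\in S),\label{amp}\\
u_p(x)=\tau(p,x)\int_\Gamma e^{i\lambda|x-p|\cos z}a_p(x,z)\,dz,\qquad G_\lambda(x,y)=\sum_{p\in S_y}u_p(x).\label{green}
\end{gather}
We require $h_{pq}$ to be the integrand of $u_p$ evaluated at $q$:
\begin{equation}\label{system}
h_{pq}(z)=\tau(p,q)\,e^{i\lambda|q-p|\cos z}a_p(q,z).
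\end{equation}
The right side is defined because no three points of $S_y$ are collinear.

\begin{proposition}\label{prop_bound}
There is $M_0\geq1$, independent of $y$, such that \eqref{system} has a unique solution for each $\lambda\in\Omega_{M_0}$. If $B\supset S$ is an open disc of diameter $b$, then the operator $G(\lambda)$ on $L^2(B)$ with kernel $G_\lambda$ is holomorphic in $\lambda\in\Omega_{M_0}$, and
\begin{equation}\label{crude}
\|G(\lambda)\|\leq Ce^{3b|\im\lambda|}.
\end{equation}
\end{proposition}

\begin{proof}
The equations with $p=y$ simply define $h_{yq}$. The others form a system $\mathbf h=Q(\lambda)\mathbf h+\mathbf g$ for $\mathbf h=(h_{pq})_{p,q\in S,\,p\neq q}$ in a finite direct sum of copies of $L^1(\Gamma)$, where
\begin{align*}
(Q(\lambda)\mathbf h)_{pq}&=\tau(p,q)\,e^{i\lambda|q-p|\cos z}\sum_{s\in S\setminus\{p\}}K_p(\theta_{sp}(q))h_{sp},\\
g_{pq}&=\tau(p,q)\,e^{i\lambda|q-p|\cos z}K_p(\theta_{yp}(q))h_{yp}.
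\end{align*}
The angles $\theta_{sp}(q)$ are finitely many fixed numbers in $(0,2\pi)$. So the $L^\infty$ bound in \eqref{K_bounds} and the $L^1$ bound in \eqref{gauss} give
\begin{equation}\label{contraction}
\|Q(\lambda)\|\leq C(\re\lambda)^{-1/2}\max\big(1,e^{-\dm\im\lambda}\big)\leq CM_0^{-1/2},\qquad\lambda\in\Omega_{M_0}.
\end{equation}
Fix $M_0$ so that this is at most $\frac12$. Then $\mathbf h=\sum_{k\geq0}Q(\lambda)^k\mathbf g$ is the unique solution. It is holomorphic in $\lambda$ and continuous in $y$, and $\|\mathbf h\|\leq2\|\mathbf g\|$.

Let $x,y\in B$. By \eqref{gauss}, $\|h_{yp}\|_1\leq C|y-p|^{-1/2}e^{b|\im\lambda|}$. We now use the $L^1$ bound in \eqref{K_bounds} and the $L^\infty$ bound in \eqref{gauss}. Applied to $\mathbf g$, they show that all the amplitudes satisfy
\[
\|h_{pq}\|_1\leq Ce^{2b|\im\lambda|}W(y),\qquad
W(y)=\sum_{s\in S}|y-s|^{-1/2}\Big(1+\sum_{s'\in S\setminus\{s\}}m(\theta_{ys}(s'))^{-1/4}\Big).
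\]
We apply the same two bounds to $u_q$ for $q\in S$, and the $L^1$ bound in \eqref{gauss} to $u_y$. This gives
\[
|G_\lambda(x,y)|\leq Ce^{3b|\im\lambda|}\Big(|x-y|^{-1/2}+W(y)\sum_{q\in S}\ \sum_{p\in S_y\setminus\{q\}}m(\theta_{pq}(x))^{-1/4}\Big).
\]
The expression in parentheses lies in $L^2(B\times B)$. Indeed, $m^{-1/2}$ is integrable over a period. Polar coordinates about $q$ therefore bound the $L^2(B)$ norm of $m(\theta_{pq}(\cdot))^{-1/4}$ independently of $p$, and polar coordinates about each $s$ show that $W\in L^2(B)$. This proves \eqref{crude} for the Hilbert--Schmidt norm. Since $G_\lambda(x,y)$ is holomorphic in $\lambda$, the same majorant shows that $G(\lambda)$ is holomorphic.
\end{proof}

\begin{proposition}\label{prop_green}
If $\lambda\in\Omega_{M_0}$ and $\im\lambda>0$, then $G_\lambda$ is the integral kernel of $R(\lambda)$.
\end{proposition}

\begin{proof}
Fix $\lambda$ and $y$, and write $u=G_\lambda(\cdot,y)$. No uniformity in $\lambda$ or $y$ is needed here.

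\emph{Step 1: off the rays.} Let $p\in S_y$, and let $x_0\neq p$ lie on no ray starting at $p$. By Lemma \ref{lem_K}, $a_p(x_0,\cdot)$ is admissible, and near $x_0$
\begin{equation}\label{local}
u_p(x)=\tau(p,x)\,e^{-i\alpha_p\varphi}\int_\Gamma e^{i\lambda|x-p|\cos z}a_p(x_0,z+\varphi)\,dz,
\end{equation}
where $\varphi$ is the small signed angle from $x_0-p$ to $x-p$. By \eqref{plane} and \eqref{gauge}, $u_p$ is a smooth solution of $(P-\lambda^2)u_p=0$ away from $p$ and from the rays that have $p$ as one of their two indices. The same argument applies to each term of \eqref{amp} separately.

\emph{Step 2: across the rays.} Let $x_0\in L_{pq}\setminus\{q\}$. As no three points of $S_y$ are collinear, $x_0\notin S_y$, and no other ray through $x_0$ has $p$ or $q$ as an index. The amplitude $a_p(x,\cdot)$ depends only on the direction of $x-p$, so $a_p(x_0,\cdot)=a_p(q,\cdot)$. Put $a=\tau(p,q)a_p(q,\cdot)$. This function is admissible, and \eqref{system} reads $h_{pq}=e^{i\lambda|q-p|\cos z}a$, as in Lemma \ref{lem_jump}.

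By \eqref{local} and \eqref{cocycle}, $u_p$ is $\tau(q,x)$ times the first term of \eqref{total}. The part of $u_q$ containing $h_{pq}$ is $\tau(q,x)$ times the second term. The factor $\tau(q,x)$ and the other parts of $u_q$ are smooth near $x_0$. By Lemma \ref{lem_jump}, $u_p+u_q$ therefore extends smoothly to a neighborhood of $x_0$. If several rays pass through $x_0$, their index pairs are disjoint, and we argue in this way for each pair. Hence $u$ extends smoothly to $X\setminus\{y\}$, and $(P-\lambda^2)u=0$ there by continuity.

\emph{Step 3: the source, the solenoids and infinity.} By \eqref{hankel}, $u_y(x)=\tau(y,x)\frac i4H_0^{(1)}(\lambda|x-y|)$. Since $y$ lies on no ray and $\tau(y,y)=1$, \eqref{gauge} and the previous steps give
\[
(P-\lambda^2)u=\delta_y\quad\text{on }X.
\]
By \eqref{K_unif} and \eqref{gauss}, $|u_q(x)|\leq C_{\lambda,y}e^{-|x-q|\im\lambda}$ for $q\in S$, while $|u_y(x)|\leq C|x-y|^{-1/2}e^{-|x-y|\im\lambda}$. Take $\eta\in\CI_c(X)$ equal to $1$ near $y$. Then $v=(1-\eta)u$ is bounded and square integrable, and $(P-\lambda^2)v\in\CI_c(X)$. Lemma \ref{lem_domain} gives $v\in\dom^2$.

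\emph{Step 4: identification.} Let $f\in\CI_c(X)$ and $F=R(\lambda)^*f$. Then $F\in\dom^2$, and $F$ is smooth on $X$ by elliptic regularity. Write $u=v+\eta u$. We may move $P$ from $F$ onto $v$ by self-adjointness, and onto $\eta u$ because it is a distribution with compact support in $X$. Thus
\[
\int G_\lambda(x,y)\overline{f(x)}\,dx=\la u,(P-\bar\lambda^2)F\ra=\la\delta_y,F\ra=\overline{R(\lambda)^*f(y)} .
\]
This holds for almost every $y$. Since $G_\lambda$ is locally square integrable, the proposition follows by Fubini's theorem.
\end{proof}

\section{Resolvent estimates}\label{sec_est}

It remains to improve \eqref{crude} by a factor $|\lambda|^{-1}$ and to pass from $L^2$ to $\dom^1$.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $M=2M_0$, so that $\overline{\Omega_M}\subset\Omega_{M_0}$, and choose the disc $B$ to contain $S\cup\supp\chi$. By Propositions \ref{prop_bound} and \ref{prop_green}, $\chi G(\lambda)\chi$ is the required continuation of $\chi R(\lambda)\chi$.

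\emph{The case $j=0$.} If $\lambda\in\overline{\Omega_M}$ and $\im\lambda\geq1$, the spectral theorem gives
\begin{equation}\label{spectral}
\|G(\lambda)\|\leq\|R(\lambda)\|\leq(2\re\lambda\,\im\lambda)^{-1}\leq|\lambda|^{-1}.
\end{equation}
On the remaining set $U=\overline{\Omega_M}\cap\{\im\lambda\leq1\}$, where $|\lambda|\leq C\re\lambda$, consider
\[
\Phi(\lambda)=\lambda e^{-iT\lambda}G(\lambda),\qquad T=3b+2\dm .
\]
By \eqref{crude},
\[
\|\Phi(\lambda)\|\leq C(\re\lambda)\,e^{2\dm\im\lambda},\qquad\lambda\in U.
\]
On the lower boundary of $U$ we have $e^{2\dm\im\lambda}=M/\re\lambda$, so $\Phi$ is bounded there. It is bounded on the upper boundary by \eqref{spectral}, and on the left edge by compactness. For $\varepsilon>0$ the function $e^{-\varepsilon\lambda}\Phi(\lambda)$ obeys the same boundary bounds and tends to zero at infinity in $U$. Applying the maximum principle and letting $\varepsilon\to0$, we find that $\Phi$ is bounded on $U$. With \eqref{spectral} this gives
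\begin{equation}\label{sharp}
\|G(\lambda)\|\leq C|\lambda|^{-1}e^{T|\im\lambda|},\qquad\lambda\in\Omega_M .
\end{equation}

\emph{The case $j=1$.} The commutator $[P,\chi]=-2\nabla\chi\cdot\nabla_A-\Delta\chi$ has coefficients supported in $B$. It is bounded from $\dom^1$ to $L^2$ and, by duality, from $L^2$ to $\dom^{-1}$. For $\lambda\in\Omega_M$ with $\im\lambda>0$,
\[
\chi G(\lambda)\chi=(P+1)^{-1}\big(\chi^2+(\lambda^2+1)\chi G(\lambda)\chi+[P,\chi]G(\lambda)\chi\big).
\]
The right side is holomorphic on $\Omega_M$ as an operator $L^2\to\dom^1$, so the identity holds on all of $\Omega_M$. For $f\in L^2$ put $v=\chi G(\lambda)\chi f$ and $N=\|f\|+|\lambda|\,\|G(\lambda)\chi f\|_{L^2(B)}$. Since $\|v\|\leq CN/|\lambda|$ and $|\lambda|\geq1$, the identity yields
\[
\|v\|_{\dom^1}^2=\la(P+1)v,v\ra\leq CN^2+CN\|v\|_{\dom^1}.
\]
Hence $\|v\|_{\dom^1}\leq CN\leq Ce^{T|\im\lambda|}\|f\|$ by \eqref{sharp}.
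\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_yang}]
We check that the region lies in $\Omega_M$ once $M'\geq M$ is large. Only its points with $\im\lambda<0$ need attention. These satisfy $|\im\lambda|\leq(2\dm)^{-1}\log|\lambda|$, so $\re\lambda\geq|\lambda|/2$ for large $M'$. If also $2\dm\,\epsilon\log M'\geq\log(2M)$, then
\[
-\im\lambda<\Big(\frac1{2\dm}-\epsilon\Big)\log|\lambda|\leq\frac1{2\dm}\log\frac{|\lambda|}{2M}\leq\frac1{2\dm}\log\frac{\re\lambda}{M}.\qedhere
\]
\end{proof}

\end{document}
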